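\documentclass[a4paper,12pt,reqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ms}{{\boldsymbol M}}
\newcommand{\Ns}{{\boldsymbol N}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\h}{{\boldsymbol h}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Com}{\mathscr{C}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\rce}{\operatorname{rce}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ccs}{C_0^\infty}
\newcommand{\Loc}{\textnormal{\textsf{Loc}}}
\newcommand{\Alg}{\textnormal{\textsf{Alg}}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
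\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Dynamical locality of Wick polynomials and perturbatively interacting scalar fields for arbitrary mass and curvature coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the enlarged algebra of Wick polynomials of a real scalar field is dynamically local, in any spacetime dimension $d\ge2$, if and only if the mass $m$ and the curvature coupling $\xi$ are not both zero. Dynamical locality was previously known for $m>0$ with minimal or conformal coupling. We also compute the dynamical algebras in the exceptional case. We then consider the perturbative theory with a polynomial interaction $V$, normalised by $V(0)=0$, and prove that it is dynamically local unless $m$, $\xi$ and $V$ all vanish.
\end{abstract}

\section{Introduction}

In the framework of Brunetti, Fredenhagen and Verch \cite{bfv}, a quantum field theory is a functor from globally hyperbolic spacetimes to algebras. A theory with the timeslice property describes the physics in a region $O$ in two ways. One may treat $O$ as a spacetime and apply the functor, or one may collect the observables that are insensitive to changes of the metric at spacelike separation from $O$. Fewster and Verch \cite{dynloc} call the theory \emph{dynamically local} if the two descriptions agree. They show that the class of such theories meets a necessary condition for representing the same physics in all spacetimes, and use this to prove a general no-go theorem for natural states.

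The condition has been tested on a number of free models, surveyed in \cite{review}. For the algebra of smeared Klein--Gordon fields it holds when $m>0$ and $\xi=0$, and fails when $m=\xi=0$ \cite{dynloc2}. Ferguson \cite{ferguson} proved it whenever $\xi\neq0$. There are also results for the Dirac field \cite{thesis}, the Maxwell field \cite{maxwell} and the scalar field with a source \cite{sources}. Less is known about the enlarged algebra $\W$ of Wick polynomials, which contains the stress-energy tensor and is the starting point of perturbation theory. Ferguson \cite{ferguson,thesis} showed that $\W$ is dynamically local for $m>0$ with minimal or conformal coupling, and that it is not when $m=\xi=0$. To our knowledge the other values of $(m,\xi)$ have remained open, and dynamical locality has not been established for any self-interacting field.

We settle both questions for the real scalar field. Theorem \ref{thm:wick} states that
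\[
 \W\text{ is dynamically local}\iff(m,\xi)\neq(0,0),
\]
and describes the dynamical algebras when $m=\xi=0$. It follows from an exact description of the observables fixed by all metric perturbations in a region (theorem \ref{thm:fix}). Theorem \ref{thm:int} treats the theory $\W_V$ with polynomial interaction $V$, where $V(0)=0$:
\[
 \W_V\text{ is dynamically local}\iff(m,\xi,V)\neq(0,0,0).
\]
For example, massless minimally coupled $\phi^4$ theory is dynamically local, although the free theory about which it is expanded is not. The interacting theory is defined over formal power series in the coupling, by the algebraic adiabatic limit of \cite{bf}, and its algebras are completed as in section \ref{sect:int}. No claim is made about nonperturbative models.

As in \cite{dynloc2,ferguson}, we differentiate the relative Cauchy evolution to obtain an identity for the polarised stress-energy tensor. For $\xi\ne0$, Ferguson evaluates this identity on solutions that vanish to second order along a null direction, and finishes the argument using the smoothness of the kernels involved. That step is unavailable for Wick polynomials. We evaluate the identity instead on a spacelike hypersurface where one of the two solutions vanishes, and find that it forces the Cauchy data of the other to vanish. For the massless minimally coupled interacting field we use metric perturbations that preserve a given solution but change the volume form.

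\section{Local covariance and dynamical locality}

\subsection{Locally covariant theories}

We follow \cite{dynloc}. The objects of \Loc\ are the oriented and time-oriented globally hyperbolic spacetimes $\Ms$ of a fixed dimension $d\geq2$ with finitely many components. The metric $\g$ has signature $+-\cdots-$ and volume element $dv$. The arrows are the isometric embeddings that preserve both orientations and have causally convex image. A \emph{theory} is a functor $\A$ from \Loc\ to the category \Alg\ of unital $*$-algebras and injective unital $*$-homomorphisms. It obeys the \emph{timeslice axiom} if $\A(\psi)$ is an isomorphism whenever the image of $\psi$ contains a Cauchy surface.

Let $\OO(\Ms)$ be the set of nonempty open causally convex subsets of $\Ms$ with finitely many components. For compact $K$ we write
\[
 K^\perp=\Ms\setminus J(K),\qquad \hat K=J^+(K)\cap J^-(K).
\]
Both sets are causally convex; the first is open and the second compact. If $K\subset O\in\OO(\Ms)$, there is $O_1\in\OO(\Ms)$ containing $K$ whose closure is a compact subset of $O$. Indeed, one may take $I^+(U)\cap I^-(U)$, where $U$ is a finite union of small open balls covering $K$. The \emph{kinematic algebra} $\A(\Ms;O)$ is the image of $\A(\Ms|_O)$ in $\A(\Ms)$.

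For open $W$, let $H(\Ms;W)$ be the set of smooth symmetric tensor fields $\h$, compactly supported in $W$, for which $\g+\h$ defines a globally hyperbolic spacetime $\Ms[\h]$. It contains all sufficiently small $\h$ with support in a given compact subset of $W$. If $L\supseteq\supp\h$ is compact and $\Ms^\pm=\Ms\setminus J^\mp(L)$, the inclusions $\iota_\h^\pm:\Ms^\pm\to\Ms[\h]$ are arrows whose images contain Cauchy surfaces. Given the timeslice axiom, the \emph{relative Cauchy evolution}
\[
 \rce[\h]=\A(\iota_0^-)\,\A(\iota_\h^-)^{-1}\,\A(\iota_\h^+)\,\A(\iota_0^+)^{-1}
\]
is an automorphism of $\A(\Ms)$ that does not depend on $L$ \cite[\S3]{dynloc}. The inclusion of a region $O\subseteq(\supp\h)^\perp$ factors through both $\Ms^+$ and $\Ms^-$ when $L=\supp\h$, so
\begin{equation}\label{eqn:trivial}
 \rce[\h]A=A\qquad\text{if }A\in\A(\Ms;O),\quad O\subseteq(\supp\h)^\perp .
\end{equation}

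\subsection{Dynamical locality}

For compact $K$, put
\[
 \A^\bullet(\Ms;K)=\{A\in\A(\Ms):\rce[\h]A=A\text{ for all }\h\in H(\Ms;K^\perp)\}.
\]
A \emph{Cauchy ball} is a subset of a smooth spacelike Cauchy surface that is an open ball in some chart containing its closure. Let $B$ be a finite union of Cauchy balls in one surface, with disjoint closures and with relatively compact domain of dependence $D(B)$. Then $D(B)$ is called a \emph{multi-diamond}. We denote by $\K(\Ms;O)$ the set of those closures $\overline B$ that lie in $O$. The \emph{dynamical algebra} is
\[
 \A^\dyn(\Ms;O)=\bigvee_{K\in\K(\Ms;O)}\A^\bullet(\Ms;K),
\]
and $\A$ is \emph{dynamically local} if $\A^\dyn(\Ms;O)=\A(\Ms;O)$ for all $\Ms$ and all $O\in\OO(\Ms)$. This is the definition in \cite{dynloc2}. It is equivalent to the one in \cite{ferguson} by \cite[Lemma 5.3]{dynloc}. Since $D(B)$ is causally disjoint from $\overline B^\perp$, \eqref{eqn:trivial} gives
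\begin{equation}\label{eqn:diamond}
 \A(\Ms;D(B))\subseteq\A^\bullet(\Ms;\overline B).
\end{equation}

\section{Wick polynomials and interacting fields as locally covariant theories}

\subsection{Construction of the theory of Wick polynomials}

We recall the construction from \cite{hw1,chilfred,ferguson}. Fix $m\ge0$ and $\xi\in\mathbb R$, and let $P=\Box_\g+\xi R+m^2$, with the curvature conventions of \cite{ferguson}. Let $E^\pm$ be the retarded ($+$) and advanced ($-$) Green operators, and put $E=E^--E^+$. We write $\Sol(\Ms)$ for the space of all real smooth solutions of $P\phi=0$.

Let $\T^n(\Ms)$ be the space of symmetric compactly supported distributions on $\Ms^n$ whose wavefront sets avoid $\overline V_+^{\,n}\cup\overline V_-^{\,n}$, where $\overline V_\pm$ are the bundles of closed causal cones. Let $\Pol^n(\Ms)$ be the space of functions on $\Sol(\Ms)$ of the form
\[
 F(\phi)=\langle t,\phi^{\otimes n}\rangle,\qquad t\in\T^n(\Ms).
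\]
We call any such $t$ a \emph{kernel} of $F$. Put $\Pol^0(\Ms)=\mathbb C$ and $\Pol(\Ms)=\bigoplus_n\Pol^n(\Ms)$. Each Hadamard bisolution $\omega$ with antisymmetric part $\frac i2E$ makes $\Pol(\Ms)$ a $*$-algebra, with product
\[
 F\star_\omega G=\sum_k\frac1{k!}\big\langle F^{(k)}\otimes G^{(k)},\omega^{\otimes k}\big\rangle .
\]
The products for $\omega$ and $\omega'$ are intertwined by $\exp\frac12\langle\omega'-\omega,\delta^2/\delta\phi^2\rangle$, and $\W(\Ms)$ is obtained by identifying the algebras along these maps. We write $\no F_\omega$ for the element represented by $F$, omitting $\omega$ when an arbitrary choice has been fixed. The smeared field $\Phi(f)$ is represented by $\phi\mapsto\int f\phi\,dv$. An arrow $\psi$ acts by
\[
 \W(\psi)\no F_{\psi^*\omega}=\no{F\circ\psi^*}_\omega .
\]
The theory $\W$ obeys the timeslice axiom \cite{chilfred}. The algebra $\W(\Ms;O)$ consists of the elements whose homogeneous parts have kernels supported in the powers of $O$. We define $\W(\Ms;L)$ in the same way for compact $L$. Elements with kernels in causally disjoint sets commute.

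A change of $\omega$ alters $F$ only by terms of lower degree. Hence the subspace $\W_{\le n}(\Ms)$ of elements of degree at most $n$ is well defined, as is the degree $n$ part $\sigma_n(A)\in\Pol^n(\Ms)$ of $A\in\W_{\le n}(\Ms)$. If $A$ has degree exactly $n$, we call $\sigma_n(A)$ its \emph{symbol}.

For $F\in\Pol^n(\Ms)$ with kernel $t$, define
\[
 F'(\phi)=n\langle t,\,\cdot\otimes\phi^{\otimes(n-1)}\rangle,\qquad X_F(\phi)=EF'(\phi),
\]
and extend linearly to $\Pol(\Ms)$. The wavefront set of $F'(\phi)$ contains no causal covector. By propagation of singularities, $X_F(\phi)$ is therefore a smooth complex solution, and its support is spacelike compact. Writing $\partial_\eta$ for the derivative in the direction $\eta$, we have for $f\in\Ccs(\Ms)$
\begin{equation}\label{eqn:X}
 \partial_{Ef}F(\phi)=-\int fX_F(\phi)\,dv,\qquad[\no F,\Phi(f)]=i\,\no{\partial_{Ef}F}.
\end{equation}
In particular $X_F$ does not depend on the kernel. If $\sigma_n(A)=F$ and $\sigma_{n'}(B)=G$, the product formula shows that $\sigma_{n+n'}(AB)=FG$, that $[A,B]$ has degree at most $n+n'-2$, and that
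\begin{equation}\label{eqn:bracket}
 \sigma_{n+n'-2}([A,B])(\phi)=i\langle F'(\phi),X_G(\phi)\rangle .
\end{equation}

\subsection{Localisation of Wick polynomials}

For an open set $W\subseteq\Ms$, define the relative commutants
\begin{align*}
 \Com_0(W)&=\{A\in\W(\Ms):[A,\Phi(f)]=0\text{ for all }f\in\Ccs(W)\},\\
 \Com_1(W)&=\{A\in\W(\Ms):[A,\Phi(\nabla_aj^a)]=0\text{ for all }j\in\Ccs(TW)\}.
\end{align*}
By \eqref{eqn:X}, $\no F\in\Com_0(W)$ if and only if every $X_F(\phi)$ vanishes on $W$. Likewise, $\no F\in\Com_1(W)$ if and only if every $X_F(\phi)$ is locally constant on $W$. Each condition holds for $F$ exactly when it holds for all the homogeneous parts of $F$.

\begin{lemma}\label{lem:loc}
Let $L$ be compact, let $W$ be an open set containing $\hat L$, and let $F\in\Pol^n(\Ms)$, $n\ge1$.
\begin{enumerate}
\item[(a)] If $\no F\in\Com_0(L^\perp)$, then $F$ has a kernel supported in $W^n$.
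\item[(b)] If $\no F\in\Com_0(W)$, then $F$ has a kernel supported in $(L^\perp)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose Cauchy surfaces $\Sigma^\pm$ with $L\cup\Sigma^\mp\subset I^\mp(\Sigma^\pm)$. The closed sets
\[
 Z^\pm=J^\pm(\Sigma^\pm)\cup(J^\pm(L)\setminus W)
\]
are disjoint, so there is a smooth $\chi$ equal to $1$ near $Z^-$ and to $0$ near $Z^+$. Then $\supp d\chi\cap J(L)\subseteq W$. If $t$ is a kernel of $F$, so is
\[
 t'=(P\chi E)^{\otimes n}t=[P,\chi]^{\otimes n}E^{\otimes n}t .
\]
This is the usual timeslice construction \cite[\S4.2]{ferguson}; the wavefront condition is checked in \cite[Prop.~1]{chilfred}. The support of $t'$ lies in $(\supp d\chi)^n\cap\supp E^{\otimes n}t$.

Suppose that every $X_F(\phi)$ vanishes on an open set $U$. Taking $\phi=Ef$ and polarising in $f$, we see that $E^{\otimes n}t$ vanishes on $U\times\Ms^{n-1}$. By symmetry it is supported in $(\Ms\setminus U)^n$. The choices $U=L^\perp$ and $U=W$ give (a) and (b).
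\end{proof}

\begin{lemma}\label{lem:add}
For $O\in\OO(\Ms)$, the algebra $\W(\Ms;O)$ is the linear span of the subalgebras $\W(\Ms;D(B))$ with $\overline B\in\K(\Ms;O)$ and $D(B)\subseteq O$.
\end{lemma}
\begin{proof}
Work in the spacetime $\Ms|_O$, and let $\Sigma$ be a smooth spacelike Cauchy surface for it. Given $F\in\Pol^n(\Ms|_O)$, the Cauchy data of all the $X_F(\phi)$ are supported in one compact set $L\subseteq\Sigma$. Thus $\no F\in\Com_0(L^\perp)$, and $\hat L=L$ by acausality.

Any $n$ points of $L$ lie in a union $B$ of balls in $\Sigma$ with disjoint closures, so small that $D(B)$ is relatively compact in $O$. These are Cauchy balls of $\Ms$, because a compact acausal spacelike hypersurface with boundary extends to a spacelike Cauchy surface \cite{bs}. The open sets $D(B)^n$ therefore cover $L^n$. By compactness they cover $W^n$ for some open neighbourhood $W$ of $L$. By lemma \ref{lem:loc}(a), $F$ has a kernel supported in $W^n$. Split this kernel by a partition of unity subordinate to the sets $D(B)^n$, and symmetrise each piece.
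\end{proof}

\begin{lemma}\label{lem:current}
If the open set $W$ has finitely many components, then $\Com_1(W)$ is generated by $\Com_0(W)$ and the fields $\Phi(t)$, $t\in\Ccs(\Ms)$, for which $Et$ is locally constant on $W$.
\end{lemma}
\begin{proof}
All the stated generators lie in $\Com_1(W)$. Let $\mathcal L$ be the space of real solutions of the form $Et$ that are locally constant on $W$. Their restrictions to $W$ form a finite-dimensional space. Choose $\psi_j=Et_j\in\mathcal L$ that restrict to a basis, and real $f_i\in\Ccs(W)$ with $\int f_i\psi_j\,dv=\delta_{ij}$. Put
\[
 \eta_i=Ef_i,\qquad q_j(\phi)=-\int t_j\phi\,dv,\qquad\Pi\phi=\phi-\sum_jq_j(\phi)\eta_j .
\]
For real $f\in\Ccs(W)$ we have $\Pi Ef=E\tilde f$, where $\tilde f=f-\sum_j(\int f\psi_j\,dv)f_j$ annihilates $\mathcal L$.

Let $A\in\Com_1(W)$ have degree $n\ge1$ and symbol $F$. The real and imaginary parts of $X_F(\phi)$ lie in $\mathcal L$, so $\partial_{E\tilde f}F=0$ by \eqref{eqn:X}. Taylor's formula gives, in multi-index notation,
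\[
 F=\sum_{|\alpha|\le n}F_\alpha q^\alpha,\qquad F_\alpha=\frac1{\alpha!}(\partial_\eta^\alpha F)\circ\Pi\in\Pol^{n-|\alpha|}(\Ms).
\]
Moreover $\alpha!\,\partial_{Ef}F_\alpha=(\partial^\alpha_\eta\partial_{E\tilde f}F)\circ\Pi=0$, so $\no{F_\alpha}\in\Com_0(W)$. The element
\[
 A-\sum_\alpha\no{F_\alpha}\prod_j\Phi(-t_j)^{\alpha_j}
\]
lies in $\Com_1(W)$ and has degree less than $n$. The lemma follows by induction.
\end{proof}

\subsection{Construction of the interacting theory}\label{sect:int}

Perturbative theories take values in unital $*$-algebras over $\mathbb C[[\lambda]]$ that are torsion-free and $\lambda$-adically complete. For such theories $\bigvee$ denotes the closed subalgebra generated, as it does for $C^*$-algebras. A \emph{formal deformation} of $\W$ is a theory $\B$ of this kind, together with natural surjective $*$-homomorphisms $\pi:\B(\Ms)\to\W(\Ms)$ with kernel $\lambda\B(\Ms)$.

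A module map between complete torsion-free modules has closed range if it is injective modulo $\lambda$, and is bijective if it is bijective modulo $\lambda$. A formal deformation therefore has closed kinematic algebras and obeys the timeslice axiom. By naturality, $\pi$ intertwines the relative Cauchy evolutions.

Let $\mathcal D(\Ms)=\Ccs(\Ms;\mathbb R)\otimes\mathbb R[\phi]$. The time-ordered products of \cite{bf,hw1,hw2} (see \cite[\S2]{hw5} for general dimension) define unitary $S$-matrices $S(f)=S_\Ms(f)\in\W(\Ms)[[\lambda]]$, $f\in\mathcal D(\Ms)$, with the following properties.
\begin{enumerate}
\item[(S1)] $S(0)=1$ and $S(f)=1+i\lambda\Psi_\Ms(f)+O(\lambda^2)$, with $\Psi_\Ms$ linear. If $V\in\mathbb R[\phi]$ has leading term $v\phi^p$ and $k\in\Ccs(\Ms;\mathbb R)$, then $\Psi_\Ms(kV)$ has degree at most $p$, and its degree $p$ part is $v\int k\phi^p\,dv$.
\item[(S2)] $\W(\psi)S_\Ns(f)=S_\Ms(\psi_*f)$ for each arrow $\psi:\Ns\to\Ms$.
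\item[(S3)] $S(f+\theta+k)=S(f+\theta)S(\theta)^{-1}S(\theta+k)$ if $\supp f\cap J^-(\supp k)=\emptyset$.
\end{enumerate}
We fix any such family; no other renormalisation conditions are needed. The relative $S$-matrices $S_\theta(f)=S(\theta)^{-1}S(\theta+f)$ generate the interacting fields.

In this subsection $C$ and $L$ denote compact causally convex sets. If $k\in\mathcal D(\Ms)$ vanishes near $L$, a partition of unity gives an \emph{$L$-splitting}
\[
 k=k_++k_-,\qquad\supp k_\pm\cap J^\mp(L)=\emptyset,
\]
which may be chosen with $\supp k_\pm\subseteq\supp k$. For $B\in\W(\Ms;L)[[\lambda]]$ put
\[
 \Gamma_k(B)=S(k_-)^{-1}BS(k_-).
\]

Fix $V\in\mathbb R[\phi]$ with $V(0)=0$. Call $\theta\in\mathcal D(\Ms)$ \emph{admissible for $C$} if $\theta=V$ near $C$. Let $\I(\Ms;C)$ be the unital $*$-algebra over $\mathbb C[[\lambda]]$ generated by the following families, indexed by the admissible $\theta$:
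\begin{itemize}
\item $(S_\theta(f))_\theta$, where $\supp f\subseteq C$;
\item $(\Gamma_{\theta+f}(B))_\theta$, where $\supp f\subseteq C$, $f=-V$ near some $L\subseteq C$, and $B\in\W(\Ms;L)[[\lambda]]$.
\end{itemize}
The first families are those of the algebraic adiabatic limit \cite{bf}. The second represent free observables measured where the interaction has been switched off. Chilian and Fredenhagen \cite[\S3]{chilfred} obtain elements of this form in the sequential closure of the algebra generated by relative $S$-matrices. We adjoin them explicitly, so that only the $\lambda$-adic topology is needed. The next lemma is proved in appendix \ref{appx}.

\begin{lemma}\label{lem:adiabatic}
\begin{enumerate}
\item[(a)] $\Gamma_k(B)$ does not depend on the splitting.
\item[(b)] Let $A\in\I(\Ms;C)$, let $\theta$ be admissible for $C$, and let $k$ vanish near $C$. For any $C$-splitting of $k$,
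\begin{equation}\label{eqn:law}
 A_{\theta+k}=S_\theta(k_-)^{-1}A_\theta\,S_\theta(k_-).
\end{equation}
\item[(c)] If $A\in\I(\Ms;C)$ and $A_\theta\equiv0\bmod\lambda$, then for some $C'\supseteq C$ the restriction of $A$ to the functions admissible for $C'$ lies in $\lambda\I(\Ms;C')$.
\end{enumerate}
\end{lemma}

By (b), a family is determined by any one component. Restriction therefore embeds $\I(\Ms;C)$ in $\I(\Ms;C')$ when $C\subseteq C'$. Let $\I(\Ms)$ be the direct limit, which is torsion-free, and define $\W_V(\Ms)$ to be its $\lambda$-adic completion.

For an arrow $\psi:\Ns\to\Ms$, property (S2) shows that $\W(\psi)$ takes the $\theta$-component of each generator of $\I(\Ns;C)$ to the $\psi_*\theta$-component of the corresponding generator of $\I(\Ms;\psi(C))$. This defines homomorphisms compatible with restriction and composition, and hence the arrows $\W_V(\psi)$. The map $\pi(A)=A_\theta\bmod\lambda$ is natural and independent of $\theta$. It maps $\I(\Ms)$ onto $\W(\Ms)$ because $\Gamma_k(B)\equiv B\bmod\lambda$, and its kernel is $\lambda\I(\Ms)$ by (c). Thus \emph{$\W_V$ is a formal deformation of $\W$}. When $V=0$, evaluation at $\theta=0$ identifies it with $\W[[\lambda]]$.

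\section{Relative Cauchy evolution}

\subsection{The action on symbols}

For $\phi\in\Sol(\Ms)$, let $\phi^\h$ be the solution on $\Ms[\h]$ that equals $\phi$ on $\Ms^-$. Let $\rho_\h\phi$ be the solution on $\Ms$ that equals $\phi^\h$ on $\Ms^+$. Since $P\phi^\h$ is supported in $\supp\h$, we have $\phi^\h=\phi+E^+P\phi^\h$ and $\rho_\h\phi=\phi^\h-E^-P\phi^\h$. Hence
\begin{equation}\label{eqn:rho}
 \rho_\h\phi=\phi-EP\phi^\h=\phi+E(P_{\Ms[\h]}-P)\phi^\h .
\end{equation}
By the definition of the arrows of $\W$, the relative Cauchy evolution preserves degree, and
\begin{equation}\label{eqn:rcesymbol}
 \sigma_n(\rce[\h]A)=\sigma_n(A)\circ\rho_\h .
\end{equation}
On linear fields it is exactly composition with $\rho_\h$, because a change of $\omega$ does not affect them. We need no further information about the lower order terms.

The polarised stress-energy tensor is
\[
 T_{ab}[\psi,\phi]=\nabla_{(a}\psi\nabla_{b)}\phi-\tfrac12g_{ab}\nabla^c\psi\nabla_c\phi+\tfrac12m^2g_{ab}\psi\phi+\xi(g_{ab}\Box-\nabla_a\nabla_b-G_{ab})(\psi\phi).
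\]
The following lemma is a form of \cite[Cor.~4.6]{ferguson}.

\begin{lemma}\label{lem:deriv}
Let $W$ be open and $F\in\Pol^n(\Ms)$. If $F\circ\rho_\h=F$ for all $\h\in H(\Ms;W)$, then
\begin{equation}\label{eqn:Tzero}
 T_{ab}[X_F(\phi),\phi]=0\quad\text{on }W,\quad\text{for all }\phi\in\Sol(\Ms).
\end{equation}
\end{lemma}
\begin{proof}
Let $\h$ be any symmetric tensor field compactly supported in $W$, and put $\dot P=\frac d{ds}P_{\Ms[s\h]}|_{s=0}$. Solutions depend smoothly on $s$, so \eqref{eqn:rho} and \eqref{eqn:X} give
\[
 0=\frac d{ds}F(\rho_{s\h}\phi)\Big|_{s=0}=-\int X_F(\phi)\,\dot P\phi\,dv .
\]
As $P\phi=0$, integration by parts shows that $\int\psi\dot P\phi\,dv$ is the variation of
\[
 \int\big(-g^{ab}\nabla_a\psi\nabla_b\phi+(m^2+\xi R)\psi\phi\big)\,dv
\]
in the direction $\h$. Using $\dot R=(g^{ab}\Box-\nabla^a\nabla^b-R^{ab})h_{ab}$, this variation equals $\int h^{ab}T_{ab}[\psi,\phi]\,dv$. Since $\h$ is arbitrary, \eqref{eqn:Tzero} follows.
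\end{proof}

\subsection{The stress-energy tensor on a nodal hypersurface}

\begin{lemma}\label{lem:rigid}
Suppose that $F\in\Pol^n(\Ms)$ satisfies \eqref{eqn:Tzero}. If $(m,\xi)\ne(0,0)$, then $\no F\in\Com_0(W)$. If $m=\xi=0$, then $\no F\in\Com_1(W)$.
\end{lemma}
\begin{proof}
Fix $x\in W$ and a smooth spacelike Cauchy surface through $x$. Choose an orthonormal frame $e_0,\dots,e_{d-1}$ at $x$, with $e_0$ the future normal to the surface, and let $e^0,\dots,e^{d-1}$ be the dual frame. There is $\phi_0\in\Sol(\Ms)$ such that, at $x$,
\[
 \phi_0=0,\qquad d\phi_0=e^0,\qquad\nabla d\phi_0=e^0\otimes e^0+e^1\otimes e^1 .
\]
Indeed, Cauchy data prescribe all these quantities freely except the $00$ component of the Hessian, and the field equation gives that component the stated value.

Let $\phi\in\Sol(\Ms)$ be arbitrary, and put
\[
 \phi_\eps=\phi_0+\eps(\phi-\phi_0),\qquad\psi_\eps=X_F(\phi_\eps).
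\]
The value and the gradient of $\psi_\eps$ at $x$ are polynomials in $\eps$. If either vanishes for all small $\eps$, it vanishes at $\eps=1$, where $\psi_\eps=X_F(\phi)$. A similar variation of the solution is used in \cite[\S5]{ferguson}.

Suppose first that $\xi=0$. For a null vector $\ell\neq0$ at $x$, \eqref{eqn:Tzero} gives $(\nabla_\ell\psi_\eps)(\nabla_\ell\phi_\eps)=0$. For small $\eps$ the gradient of $\phi_\eps$ is timelike, so $\nabla_\ell\phi_\eps\neq0$. Null vectors span the tangent space, whence $d\psi_\eps(x)=0$. As $x$ and $\phi$ were arbitrary, every $X_F(\phi)$ is locally constant on $W$. The field equation then gives $m^2X_F(\phi)=0$ on $W$. This proves both assertions for $\xi=0$.

Now let $\xi\ne0$. At a zero of $\phi_\eps$ we also have $\Box\phi_\eps=0$. With $w=\nabla^c\psi_\eps\nabla_c\phi_\eps$, the tensor at such a point reduces to
\[
 T_{ab}[\psi_\eps,\phi_\eps]=(1-2\xi)\nabla_{(a}\psi_\eps\nabla_{b)}\phi_\eps+(2\xi-\tfrac12)g_{ab}w-\xi\psi_\eps\nabla_a\nabla_b\phi_\eps .
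\]
Near $x$ and for small $\eps$, let $\nu$ be the unit timelike vector along $\nabla\phi_\eps$. Let $e$ be a unit spacelike vector orthogonal to $\nu$, depending continuously on the point and on $\eps$, and equal to $e_1$ at $x$ when $\eps=0$. At a zero of $\phi_\eps$, the $\nu\nu$ and $ee$ components of \eqref{eqn:Tzero} read
\begin{equation}\label{eqn:matrix}
 \begin{pmatrix}\frac12&-\xi\,\nabla d\phi_\eps(\nu,\nu)\\[3pt]\frac12-2\xi&-\xi\,\nabla d\phi_\eps(e,e)\end{pmatrix}
 \begin{pmatrix}w\\ \psi_\eps\end{pmatrix}=0 .
\end{equation}
At $x$, with $\eps=0$, the determinant is $-2\xi^2\neq0$. Hence there is a causally convex open neighbourhood $U\subseteq W$ of $x$ on which, for all small $\eps$, the determinant is nonzero and $\nabla\phi_\eps$ is future-directed timelike. The set $N_\eps=\{y\in U:\phi_\eps(y)=0\}$ is then an acausal spacelike hypersurface. By \eqref{eqn:matrix}, both $\psi_\eps$ and its normal derivative vanish on $N_\eps$.

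It remains to check that $x\in D(N_\eps)$. Let $U_1\subset U$ be a compact neighbourhood of $x$. Since $\phi_0$ increases strictly along future-directed causal curves in $U$, we have $\pm\phi_0>0$ on the compact sets $J^\pm(x)\cap\partial U_1$. The same is true of $\phi_\eps$ for small $\eps$. Every inextendible causal curve through $x$ leaves $U_1$ in both directions, so it crosses $N_\eps$. Thus $x\in D(N_\eps)$. Uniqueness for the Cauchy problem now gives $\psi_\eps(x)=0$ for all small $\eps$, and hence $X_F(\phi)(x)=0$.
\end{proof}

\subsection{Fixed points}

Let $\Fix(W)$ be the algebra of elements of $\W(\Ms)$ fixed by $\rce[\h]$ for all $\h\in H(\Ms;W)$. Thus $\W^\bullet(\Ms;K)=\Fix(K^\perp)$.

\begin{theorem}\label{thm:fix}
Let $W\subseteq\Ms$ be open and causally convex. Then
\[
 \Fix(W)=\begin{cases}\Com_0(W),&(m,\xi)\neq(0,0),\\ \Com_1(W),&m=\xi=0.\end{cases}
\]
Moreover, if $N\ge0$ and $\rce[\h]A-A\in\W_{\le N}(\Ms)$ for all $\h\in H(\Ms;W)$, then $A\in\Fix(W)+\W_{\le N}(\Ms)$.
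\end{theorem}
\begin{proof}
Write $\Com$ for the algebra on the right of the displayed equation. Let $\h\in H(\Ms;W)$ and $L=\supp\h$, so that $\hat L\subseteq W$. By lemma \ref{lem:loc}(b), each element of $\Com_0(W)$ lies in $\W(\Ms;O)$, where $O$ is a finite union of components of $L^\perp$. By \eqref{eqn:trivial} it is fixed by $\rce[\h]$.

Suppose that $m=\xi=0$. Let $W'$ be the union of the finitely many components of $W$ that meet $L$. It is causally convex, and $\Com_1(W)\subseteq\Com_1(W')$. In view of lemma \ref{lem:current} and the last paragraph, we need only show that $\Phi(t)$ is fixed when $Et$ is locally constant on $W'$. By \eqref{eqn:rho},
\[
 \int t\,(\rho_\h\phi-\phi)\,dv=\int(Et)\,\big(\Box_\g\phi^\h\,dv_\g-\Box_{\g+\h}\phi^\h\,dv_{\g+\h}\big),
\]
where the term we have inserted is zero. The bracket is the divergence of a vector density supported in $L$, so the integral vanishes. Thus $\Com\subseteq\Fix(W)$ in all cases.

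Now let $A$ satisfy the hypothesis of the last assertion, and suppose it has degree $n>N$ and symbol $F$. By \eqref{eqn:rcesymbol}, $F\circ\rho_\h=F$ for all $\h\in H(\Ms;W)$. Lemmas \ref{lem:deriv} and \ref{lem:rigid} give $\no F\in\Com\subseteq\Fix(W)$. Hence $A-\no F$ satisfies the same hypothesis and has lower degree. By induction, $A\in\Com+\W_{\le N}(\Ms)$. Taking $N=0$ gives $\Fix(W)\subseteq\Com$.
\end{proof}

\section{Dynamical locality}

\subsection{Dynamical locality of the algebra of Wick polynomials}

When $m=\xi=0$, let $\Ms_i$ be the components of $\Ms$ that have compact Cauchy surfaces. The indicator function of $\Ms_i$ is a solution of the form $Et_i$, and we put $Q_i=\Phi(t_i)$. Up to sign, $Q_i$ is the Noether charge on $\Ms_i$ of the shift symmetry $\phi\mapsto\phi+\mathrm{const}$.

\begin{theorem}\label{thm:wick}
In every dimension $d\geq2$, the theory $\W$ is dynamically local if and only if $(m,\xi)\ne(0,0)$.

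If $m=\xi=0$, then $\W^\dyn(\Ms;O)$ is generated by $\W(\Ms;O)$ and the fields $\Phi(t)$ for which $Et$ is locally constant on $K^\perp$ for some $K\in\K(\Ms;O)$. For $d\ge3$ it is generated by $\W(\Ms;O)$ and the charges $Q_i$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:add} and \eqref{eqn:diamond} give $\W(\Ms;O)\subseteq\W^\dyn(\Ms;O)$ for all $m$ and $\xi$. If $K\subset O$ is compact, then $\hat K\subset O$, and lemma \ref{lem:loc}(a) gives
\begin{equation}\label{eqn:C0}
 \Com_0(K^\perp)\subseteq\W(\Ms;O).
\end{equation}
For $(m,\xi)\neq(0,0)$ the left side is $\W^\bullet(\Ms;K)$ by theorem \ref{thm:fix}, which proves dynamical locality.

Let $m=\xi=0$, and let $K\in\K(\Ms;O)$ lie in the Cauchy surface $\Sigma$. Each point of $K^\perp$ is joined to $\Sigma\setminus K$ by a causal curve in $K^\perp$. Hence $K^\perp$ has finitely many components, and for $d\ge3$ it has exactly one in each component of $\Ms$. The description of $\W^\dyn(\Ms;O)$ now follows from theorem \ref{thm:fix}, lemma \ref{lem:current} and \eqref{eqn:C0}.

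For $d\geq3$, suppose that $Et$ is locally constant on $K^\perp$. Its value there must be zero in any component of $\Ms$ with noncompact Cauchy surfaces, since its support is spacelike compact. So $\Phi(t)$ differs from a linear combination of the $Q_i$ by an element of $\Com_0(K^\perp)$. Conversely each $Q_i$ lies in $\Com_1(K^\perp)$.

The failure of dynamical locality for $m=\xi=0$ is due to \cite{ferguson}, and we recall the reason. Take $\Ms$ connected with compact Cauchy surfaces, and let $O$ be a small diamond. The charge $Q$ lies in $\W^\dyn(\Ms;O)$. However, $[Q,\Phi(f)]=-i\int f\,dv$ is nonzero for some $f$ supported in $\overline O^\perp$, so $Q\notin\W(\Ms;O)$.
\end{proof}

\subsection{Dynamical locality of the interacting theory}

We begin with a criterion that applies to any formal deformation.

\begin{lemma}\label{lem:deform}
Let $\B$ be a formal deformation of $\W$. Suppose that, whenever $K\subseteq\Ms$ is compact, $A\in\B^\bullet(\Ms;K)$ and $\pi(A)\neq0$, the symbol $F$ of $\pi(A)$ satisfies $\no F\in\Com_0(K^\perp)$. Then $\B$ is dynamically local. In particular, if $(m,\xi)\neq(0,0)$, every formal deformation of $\W$ is dynamically local.
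\end{lemma}
\begin{proof}
Let $A\in\B(\Ms;O)$. Decompose $\pi(A)$ by lemma \ref{lem:add}, and lift each term to the corresponding $\B(\Ms;D(B))$. The sum of the lifts differs from $A$ by an element of $\lambda\B(\Ms;O)$. Iterating, and using \eqref{eqn:diamond}, we find that $A$ lies in the closed algebra $\B^\dyn(\Ms;O)$.

Conversely, let $K\subset O$ be compact and $A\in\B^\bullet(\Ms;K)$. Choose $O_1\in\OO(\Ms)$ containing $K$, with compact closure $K_1\subset O$. If $\pi(A)\ne0$ has symbol $F$, the hypothesis and \eqref{eqn:C0} give $\no F\in\W(\Ms;O_1)$. Lift $\no F$ to $B\in\B(\Ms;O_1)$. Then $A-B\in\B^\bullet(\Ms;K_1)$ by \eqref{eqn:trivial}, and $\pi(A-B)$ is zero or has lower degree than $\pi(A)$. After finitely many such steps we reach
\[
 A=B_0+\lambda A_1,\qquad B_0\in\B(\Ms;O),\quad\lambda A_1\in\B^\bullet(\Ms;K'),
\]
with $K'\subset O$ compact. As there is no torsion, $A_1\in\B^\bullet(\Ms;K')$, and we can repeat the argument with $A_1$. This gives $A=\sum_j\lambda^jB_j$ with every $B_j\in\B(\Ms;O)$. Since $\B(\Ms;O)$ is closed, it contains $A$, and hence it contains $\B^\dyn(\Ms;O)$.

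Finally, $\pi$ maps $\B^\bullet(\Ms;K)$ into $\W^\bullet(\Ms;K)$. So theorem \ref{thm:fix} verifies the hypothesis when $(m,\xi)\ne(0,0)$.
\end{proof}

For $m=\xi=0$, the hypothesis cannot be verified at order $\lambda^0$, because of the charges. The next lemma verifies it by going to order $\lambda$.

\begin{lemma}\label{lem:firstorder}
If $m=\xi=0$ and $V\neq0$, then $\W_V$ satisfies the hypothesis of lemma \ref{lem:deform}.
\end{lemma}
\begin{proof}
Let $V$ have leading term $v\phi^p$, so that $p\ge1$. Let $A\in\W_V^\bullet(\Ms;K)$, and let $\pi(A)$ have degree $n$ and symbol $F$. We may assume $n\ge1$. Fix $x\in K^\perp$ and a connected causally convex open neighbourhood $W$ of $x$ whose closure is a compact subset of $K^\perp$. By theorem \ref{thm:fix}, $X_F(\phi)$ has a constant value $c(\phi)$ on $W$. We must show that $c=0$.

\emph{Step 1: the invariance condition at first order.} We use the regions $\Ms^\pm=\Ms\setminus J^\mp(\overline W)$ for all $\h\in H(\Ms;W)$. Write $A=\W_V(\iota_0^\pm)A^\pm$. The invariance of $A$ means that
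\begin{equation}\label{eqn:inv}
 \W_V(\iota^+_\h)A^+=\W_V(\iota^-_\h)A^-\qquad(\h\in H(\Ms;W)).
\end{equation}
Modulo $\lambda^2$, we may take $A^\pm\in\I(\Ms^\pm;C^\pm)$. Enlarge the compact causally convex sets $C^\pm\subset\Ms^\pm$ so that $\overline W\subseteq J^\mp(C^\pm)$. Choose real test functions $u^\pm\in\Ccs(\Ms^\pm)$ equal to $1$ near $C^\pm$, and $u\in\Ccs(\Ms)$ equal to $1$ near the causal hull of $C^+\cup C^-$. Take splittings
\[
 u-u^\pm=a^\pm+b^\pm,\qquad\supp a^\pm\cap J^-(C^\pm)=\emptyset=\supp b^\pm\cap J^+(C^\pm).
\]
The function $k=b^+-b^-$ equals $1$ on $W$, because $u=1$ and $u^\pm=a^+=b^-=0$ there.

These choices are also valid in $\Ms[\h]$. Future-directed causal curves from $C^+$ never meet $\supp\h$, so $J^+_{\Ms[\h]}(C^+)=J^+(C^+)$. Considering the last point of a past-directed curve in $\supp\h$ gives
\[
 J^-_{\Ms[\h]}(C^+)\subseteq J^-(C^+)\cup J^-(\supp\h)=J^-(C^+).
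\]
The time-reversed statements hold for $C^-$.

Expand the $u^\pm V$-component of $A^\pm$ as $A_0^\pm+\lambda A_1^\pm+O(\lambda^2)$. We compute the $uV$-component of each side of \eqref{eqn:inv} from \eqref{eqn:law} and (S1). At order $\lambda^0$ the two sides have a common value $A_{0,\h}=\W(\iota_\h^\pm)A_0^\pm$. At order $\lambda$ we obtain
\begin{equation}\label{eqn:first}
 \W(\iota_\h^+)A_1^+-\W(\iota_\h^-)A_1^-=i\big[\Psi_{\Ms[\h]}(kV),A_{0,\h}\big].
\end{equation}
Here $k$ and $A_1^\pm$ do not depend on $\h$.

\emph{Step 2: reduction of the degree.} The right side of \eqref{eqn:first} has degree at most $N=p+n-2\geq0$. Put $Y=\W(\iota_0^+)A_1^+$. Apply $\W(\iota_0^-)\W(\iota_\h^-)^{-1}$ to \eqref{eqn:first} and subtract the equation for $\h=0$. This shows that $\rce[\h]Y-Y$ has degree at most $N$. By theorem \ref{thm:fix}, there is $Z\in\Fix(W)$ such that $Y-Z$ has degree at most $N$.

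Subtracting $\W(\iota_0^\pm)^{-1}Z$ from $A_1^\pm$ leaves \eqref{eqn:first} unchanged. We may thus assume that $A_1^+$ has degree at most $N$, and then so does $A_1^-$, by the equation for $\h=0$. Put $G^\pm=\sigma_N(A_1^\pm)$, and let $F_\h$ be the symbol of $A_{0,\h}$. Taking the degree $N$ part of \eqref{eqn:first} with the help of \eqref{eqn:bracket}, we find
\begin{equation}\label{eqn:classical}
 G^+(\phi|_{\Ms^+})-G^-(\phi|_{\Ms^-})=-pv\int k\,\phi^{p-1}X_{F_\h}(\phi)\,dv_{\g+\h}
\end{equation}
for all $\phi\in\Sol(\Ms[\h])$.

\emph{Step 3: a perturbation adapted to a solution.} Take $\phi\in\Sol(\Ms)$ with $\phi(x)\neq0$ and $\nabla\phi(x)$ timelike. Choose a connected neighbourhood $U\subseteq W$ of $x$ on which both properties persist. On $U$ write $\g=\nu\otimes\nu-\gamma$, where $\nu$ is the unit covector along $d\phi$. For a small nonzero $\kappa\in\Ccs(U)$ with $\kappa\ge0$, define $\h\in H(\Ms;W)$ by
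\[
 \g+\h=e^{2\kappa}\,\nu\otimes\nu-e^{2\kappa/(d-1)}\gamma .
\]
The volume element is multiplied by $e^{2\kappa}$, and the gradient vector of $\phi$ by $e^{-2\kappa}$. Their product is unchanged, so $\phi$ is also a solution on $\Ms[\h]$.

The function $X_F(\phi)$ is a solution on $\Ms[\h]$ too, being constant on $W$. It agrees with $X_{F_\h}(\phi)$ on $\Ms^+$, where both are computed from the symbol of $A_0^+$ and $\phi|_{\Ms^+}$. Hence $X_{F_\h}(\phi)=X_F(\phi)$ everywhere. The left side of \eqref{eqn:classical} is the same for $\h$ and for $0$, so subtraction gives
\[
 c(\phi)\int_U\phi^{p-1}(e^{2\kappa}-1)\,dv=0 .
\]
The integral is nonzero, because $\phi$ has constant sign on $U$. Thus $c(\phi)=0$ whenever $\phi(x)\neq0$ and $\nabla\phi(x)$ is timelike. Such solutions exist, and any line in $\Sol(\Ms)$ through one of them contains an interval of them. Since $c$ is a polynomial on each line, $c=0$.
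\end{proof}

\begin{theorem}\label{thm:int}
Let $d\ge2$, $m\geq0$ and $\xi\in\mathbb R$, and let $V$ be a real polynomial with $V(0)=0$. For any $S$-matrices satisfying \textnormal{(S1)--(S3)}, the interacting theory $\W_V$ is dynamically local if and only if $(m,\xi,V)\neq(0,0,0)$.
\end{theorem}
\begin{proof}
If $(m,\xi)\ne(0,0)$, apply lemma \ref{lem:deform}. If $m=\xi=0$ and $V\neq0$, apply lemmas \ref{lem:deform} and \ref{lem:firstorder}. In the remaining case $\W_V=\W[[\lambda]]$, and the charge $Q$ in the proof of theorem \ref{thm:wick} lies in the dynamical algebra of a small diamond but not in its kinematic algebra.
\end{proof}

\appendix
\section{Appendix}\label{appx}

\begin{proof}[Proof of lemma \ref{lem:adiabatic}]
The arguments adapt the causal factorisation methods of \cite{bf,chilfred}. Property (S3) gives
\begin{align}
 S_{\theta+k}(f)&=S_\theta(f)&&\text{if }\supp k\cap J^-(\supp f)=\emptyset,\label{eqn:late}\\
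 S_{\theta+k}(f)&=S_\theta(k)^{-1}S_\theta(f)S_\theta(k)&&\text{if }\supp k\cap J^+(\supp f)=\emptyset.\label{eqn:early}
\end{align}
By (S2), $S(f)\in\W(\Ms;O)[[\lambda]]$ whenever $\supp f\subset O\in\OO(\Ms)$.

(a) Another splitting replaces $k_-$ by $k_-+e$, where $\supp e\subset L^\perp$. A point of $\supp k_-\cap J^+(\supp e)$ lies in neither $J^+(L)$ nor $J^-(L)$. So we may write $k_-=a+b$, with $\supp a\cap J^+(\supp e)=\emptyset$ and $\supp b\subset L^\perp$. Then (S3) gives
\[
 S(k_-+e)=S(e+b)S(b)^{-1}S(k_-).
\]
The first two factors on the right are localised in $L^\perp$, and so commute with $B$.

(b) Conjugation by a unitary is a $*$-automorphism, so it suffices to treat the generators. For $S_\theta(f)$ the claim follows from \eqref{eqn:late} and \eqref{eqn:early}.

For $\Gamma_{\theta+f}(B)$, put $r=\theta+f$. Since $J^-(\supp k_-)\cap J^+(L)=\emptyset$, there is an $L$-splitting of $r$ in which $\supp r_+$ also avoids $J^-(\supp k_-)$. Then $(r_++k_+)+(r_-+k_-)$ is an $L$-splitting of $r+k$, and
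\[
 \Gamma_{r+k}(B)=S_{r_-}(k_-)^{-1}\,\Gamma_r(B)\,S_{r_-}(k_-).
\]
The support of $\theta-r_-=r_+-f$ avoids $J^-(\supp k_-)$. Hence $S_{r_-}(k_-)=S_\theta(k_-)$ by \eqref{eqn:late}.

(c) Choose a compact causally convex set $L$ containing a region $O\in\OO(\Ms)$ with $C\cup\supp\theta\subset O$. The $\theta$-component of every generator of $\I(\Ms;C)$ lies in $\W(\Ms;L)[[\lambda]]$. So $A_\theta=\lambda B$ with $B\in\W(\Ms;L)[[\lambda]]$.

Choose $f\in\mathcal D(\Ms)$ equal to $-V$ near $L$, a compact causally convex set $C'\supseteq L\cup\supp f$, and $\theta'$ admissible for $C'$. The function $k=\theta'+f$ vanishes near $L$, and an $L$-splitting of $k$ is also a $C$-splitting. Since $\supp\theta\subseteq L$, \eqref{eqn:late} gives $S_\theta(k_-)=S(k_-)$. By (b),
\[
 A_{\theta+k}=\lambda\,\Gamma_{\theta'+f}(B).
\]
Now $\theta'=\theta+k+r$, where $r=-f-\theta$ vanishes near $C$ and is supported in $C'$. Take a $C$-splitting of $r$ with supports in $C'$. A second use of (b) gives
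\[
 A_{\theta'}=\lambda\,U^{-1}\Gamma_{\theta'+f}(B)\,U,\qquad U=S_{\theta+k}(r_-)=S_{\theta'}(-r)^{-1}S_{\theta'}(-r_+).
\]
Both $U$ and $\Gamma_{\theta'+f}(B)$ are $\theta'$-components of elements of $\I(\Ms;C')$, and $U$ is unitary. A family is determined by one component, so $A\in\lambda\I(\Ms;C')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} A.~N. Bernal and M.~S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, \emph{Lett. Math. Phys.} \textbf{77} (2006) 183--197.

\bibitem{bf} R.~Brunetti and K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, \emph{Commun. Math. Phys.} \textbf{208} (2000) 623--661.

\bibitem{bfv} R.~Brunetti, K.~Fredenhagen and R.~Verch, The generally covariant locality principle -- a new paradigm for local quantum physics, \emph{Commun. Math. Phys.} \textbf{237} (2003) 31--68.

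\bibitem{chilfred} B.~Chilian and K.~Fredenhagen, The time slice axiom in perturbative quantum field theory on globally hyperbolic spacetimes, \emph{Commun. Math. Phys.} \textbf{287} (2009) 513--522; arXiv:0802.1642.

\bibitem{ferguson} M.~Ferguson, Dynamical locality of the nonminimally coupled scalar field and enlarged algebra of Wick polynomials, arXiv:1203.2151. Numbering refers to the version of March 2012.

\bibitem{thesis} M.~T. Ferguson, \emph{Aspects of dynamical locality and locally covariant canonical quantization}, PhD thesis, University of York, 2013.

\bibitem{review} C.~J. Fewster, Locally covariant quantum field theory and the problem of formulating the same physics in all spacetimes, arXiv:1502.04642.

\bibitem{maxwell} C.~J. Fewster and B.~Lang, Dynamical locality of the free Maxwell field, arXiv:1403.7083.

\bibitem{sources} C.~J. Fewster and A.~Schenkel, Locally covariant quantum field theory with external sources, \emph{Ann. Henri Poincar\'e} \textbf{16} (2015) 2303--2365.

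\bibitem{dynloc} C.~J. Fewster and R.~Verch, Dynamical locality and covariance: what makes a physical theory the same in all spacetimes?, \emph{Ann. Henri Poincar\'e} \textbf{13} (2012) 1613--1674; arXiv:1106.4785.

\bibitem{dynloc2} C.~J. Fewster and R.~Verch, Dynamical locality of the free scalar field, \emph{Ann. Henri Poincar\'e} \textbf{13} (2012) 1675--1709; arXiv:1109.6732.

\bibitem{hw1} S.~Hollands and R.~M. Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, \emph{Commun. Math. Phys.} \textbf{223} (2001) 289--326.

\bibitem{hw2} S.~Hollands and R.~M. Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, \emph{Commun. Math. Phys.} \textbf{231} (2002) 309--345.

\bibitem{hw5} S.~Hollands and R.~M. Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, arXiv:gr-qc/0404074.
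\end{thebibliography}

\end{document}
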